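# Sharp Landau–Kolmogorov Inequalities for Derivatives of Fractional Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constants in the inequalities
$$
\|D^\alpha f\|_q\le K\|f\|_p^{1-\theta}\|D^rf\|_p^{\theta}
$$
on the half-line, where $D^\alpha$ is the Marchaud fractional derivative. For integer orders there are complete solutions in three cases: $(q,p)=(\infty,2)$, $(2,2)$ and $(\infty,\infty)$. We extend all three to fractional orders.

In the first case we find a closed formula for all admissible real $\alpha,r$. In the second, again for all real orders, $K^2$ is the largest zero of an explicit Fredholm determinant. In the third, for every integer $r\ge3$ and non-integer $\alpha$, we characterize the unique extremal function. It is a perfect spline whose knots accumulate at a finite point, beyond which it is constant. As consequences we obtain the optimal operators in Stechkin's problem, sharp moment inequalities for generators of contraction semigroups, and the best constant $1+\sin\pi\alpha$ in the Heinz–Kato inequality for accretive operators.

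## 1. INTRODUCTION

The Landau–Kolmogorov problem on $\mathbb R_+=[0,\infty)$ asks for the least constant $K=K_{q,p}(\alpha,r)$ such that
$$
\|D^\alpha f\|_q\le K\|f\|_p^{1-\theta}\|D^rf\|_p^{\theta},\qquad \theta=\frac1r\Big(\alpha+\frac1p-\frac1q\Big), \tag{1.1}
$$
where $D=-d/dt$. This constant also governs the best approximation of $D^\alpha$ by bounded operators, known as Stechkin's problem [2]. For $p=q=2$ and $p=q=\infty$ it is the universal constant for generators of contraction semigroups in Hilbert and Banach spaces respectively [4, 5, 13].

The problem has been solved for all integer $\alpha,r$ in three cases. Gabushin [6] treated $K_{\infty,2}$, and Kalyabin [10] later expressed it as a product of cotangents. Lyubich [15] and Kuptsov [14] reduced the computation of $K_{2,2}$ to an algebraic equation. Schoenberg and Cavaretta [19] expressed $K_{\infty,\infty}$ through an implicitly defined equioscillating perfect spline. These solutions rest on ordinary differential equations or on counting zeros of derivatives, and so use the locality of the operators.

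For fractional orders much less is known. Sharp inequalities in the uniform norm were found by Geisberg [7] on the line for $r=2$, and by Arestov [1] on the half-line for a range of orders with $r\le 2$. Further cases are treated by Magaril-Il'yaev and Tikhomirov [16] and, for $r=1,2$ and various norms, by Babenko, Churilova, Parfinovych and Skorokhodov [3], who also survey the subject. To our knowledge, the uniform problem with non-integer $\alpha$ has remained open for every $r\ge3$, and neither $L_2$ problem has been solved for general real orders.

Here we determine $K_{\infty,2}$ and $K_{2,2}$ for all real orders (Theorems 3.1 and 3.2), and $K_{\infty,\infty}$ for all non-integer $\alpha$ and integer $r\ge3$ (Theorem 4.3). As for integer orders, only the first answer is a closed formula. The second is a root of an explicit equation, and the third is given through a uniquely determined spline. The uniform problem with non-integer $r$ is not considered.

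Both $L_2$ results come from regarding $D^zf(0)$ as an analytic function of the order $z$. This gives an explicit unitary operator that turns $\|f\|_2$ and $\|D^rf\|_2$ into weighted norms, and each intermediate norm into a convolution form with a positive kernel. The same operator yields the best constant in Kato's extension [12] of the Heinz inequality. Kato's constant is $\exp(\pi^2\alpha(1-\alpha)/2)$; the optimal one is $1+\sin\pi\alpha$ (Theorem 5.2).

In the uniform norm, fractional and integer orders behave quite differently. The classical extremal splines oscillate forever. For non-integer $\alpha$, the slowly decaying kernel of $D^\alpha$ forces the extremal function to become constant in finite time, and for $r\ge3$ this takes infinitely many knots.

## 2. Derivatives as Functions of the Order

**2.1. Definitions.** Let $-A$ generate a strongly continuous contraction semigroup in a Banach space. In a Hilbert space such an $A$ is called m-accretive. If $\alpha>0$ is not an integer, $m>\alpha$ is an integer, and $v\in\operatorname{Dom}A^m$, then
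$$
A^\alpha v=\frac1{\Gamma(-\alpha)}\int_0^\infty t^{-1-\alpha}\Big(e^{-tA}v-\sum_{0\le j<\alpha}\frac{(-tA)^jv}{j!}\Big)\,dt. \tag{2.1}
$$
We use the following standard facts (see [8, Chapter 3]). The operator $A^\alpha$ is closed, $\operatorname{Dom}A^m$ is a core for it, and it is bounded in the graph norm of $A^r$ for $r\ge\alpha$. On its domain $(A+\varepsilon)^\alpha v\to A^\alpha v$ as $\varepsilon\downarrow0$. In a Hilbert space, taking powers commutes with taking adjoints and, for injective $A$, inverses.

For the left shifts $f\mapsto f(\cdot+t)$ we have $A=D$, and (2.1) is the right-sided Marchaud derivative [18]. In Sections 2 and 3, $D$ acts in $L_2(\mathbb R_+)$ and $\|\cdot\|$ denotes an $L_2$ norm. We write $\widehat u(y)=\int_{\mathbb R}e^{ixy}u(x)\,dx$. The letters $C,c$ stand for positive constants that may change from line to line.

Let $\mathcal E$ consist of the finite sums $f(t)=\sum c_je^{-\lambda_jt}$, $\lambda_j>0$. This space is dense in $L_2(\mathbb R_+)$ and $(1+D)^m\mathcal E=\mathcal E$. Hence it is a core for each integer power of $D$, and therefore for each $D^r$. With $f\in\mathcal E$ we associate the entire function
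$$
F(z)=\sum c_j\lambda_j^{z-1/2}.
$$
We have $D^ae^{-\lambda t}=\lambda^ae^{-\lambda t}$ and
$$
\int_{\mathbb R}\frac{(\lambda/\lambda')^{iy}}{2\cosh\pi y}\,dy=\frac{\sqrt{\lambda\lambda'}}{\lambda+\lambda'}.
$$
Consequently, for $a\ge0$,
$$
D^af(0)=F(a+\tfrac12),\qquad \|D^af\|^2=\int_{\mathbb R}\frac{|F(a+iy)|^2}{2\cosh\pi y}\,dy. \tag{2.2}
$$
The second identity is a form of the Plancherel theorem for the Mellin transform.

**2.2. An auxiliary function.** Fix $r>0$. We want to absorb the weight in (2.2) into an analytic factor, on the lines $a=0$ and $a=r$ at once. For $-\frac12<\operatorname{Re}z<r+\frac12$ set
$$
n_z(k)=\frac1{2k\sinh(k/2)}\left(1-\frac{\cosh((z-r/2)k)}{\cosh(rk/2)}\right),\qquad N(z)=\int_{\mathbb R}n_z(k)\,dk. \tag{2.3}
$$
The function $n_z$ is even, smooth and exponentially decaying, locally uniformly in $z$. Thus $N$ is holomorphic. Note that $n_0=n_r=0$ and $n_a>0$ for $0<a<r$.

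**Proposition 2.1.** (i) *For $-\frac12<a<r+\frac12$ and real $y$,*
$$
\operatorname{Re}N(a+iy)=\log\cosh\pi y+\widehat n_a(y). \tag{2.4}
$$

(ii) *We have $e^{N(1/2)}=2r$, and*
$$
e^{N(a+1)}=e^{N(a)}\cot^2\frac{\pi(2a+1)}{4r},\qquad 0\le a\le r-1.
$$

(iii) *If $r=1$, then $e^{N(a)}=1+\sin\pi a$ for $0\le a\le1$.*

*Proof.* We use the classical integrals, valid for $|\operatorname{Re}b|<d$,
$$
\int_0^\infty\frac{\cosh bk-1}{k\sinh dk}\,dk=-\log\cos\frac{\pi b}{2d},\qquad
\int_0^\infty\frac{\sinh bk}{k\cosh dk}\,dk=\log\tan\Big(\frac\pi4+\frac{\pi b}{4d}\Big). \tag{2.5}
$$
Since
$$
\operatorname{Re}n_{a+iy}(k)=\frac{1-\cos ky}{2k\sinh(k/2)}+n_a(k)\cos ky,
$$
the first of them, with $b=iy$ and $d=\frac12$, gives (i). Next,
$$
n_{1/2}(k)=\frac{\tanh(rk/2)-\tanh(k/4)}{2k},\qquad
n_{a+1}(k)-n_a(k)=\frac{\sinh((r-2a-1)k/2)}{k\cosh(rk/2)}.
$$
So (ii) follows from Frullani's formula and the second integral in (2.5). If $r=1$, then
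$$
n_a(k)=\frac{\cosh(k/2)-\cosh((a-\frac12)k)}{k\sinh k},
$$
and (2.5) gives $e^{N(a)}=2\cos^2\big(\frac\pi2(a-\frac12)\big)=1+\sin\pi a$. ∎

For $0\le a\le r$ define the convolution series
$$
\nu_a=\sum_{j\ge1}\frac{n_a^{*j}}{j!},\qquad\text{so that}\qquad 1+\widehat\nu_a=e^{\widehat n_a}. \tag{2.6}
$$
If $0<a<r$, then $\nu_a$ is even, continuous, bounded, integrable and strictly positive.

**2.3. A unitary transformation.** All our Hilbert space results follow from the next statement.

**Theorem 2.2.** *There is a unitary operator $J:L_2(\mathbb R_+)\to L_2(\mathbb R)$ that maps $\operatorname{Dom}D^r$ onto $\mathcal H_r=\{h\in L_2:\ e^{rx}h\in L_2\}$ and has the following properties. Let $f\in\operatorname{Dom}D^r$, $0\le a\le r$ and $u=e^{ax}Jf$. Then*
$$
\|D^af\|^2=\|u\|^2+\langle\nu_a*u,u\rangle. \tag{2.7}
$$
*In particular, $\|D^rf\|=\|e^{rx}Jf\|$. If $\frac12\le a<r$, then $D^{a-1/2}f$ is bounded and continuous, and*
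$$
D^{a-1/2}f(0)=\frac{e^{N(a)/2}}{\sqrt\pi}\int_{\mathbb R}u(x)\,dx. \tag{2.8}
$$

*Proof.* Let $f\in\mathcal E$ and $G=Fe^{-N/2}$. By (2.4), $|G(a+iy)|\le Ce^{-\pi|y|/2}$ for $-\frac14\le a\le r+\frac14$. By Cauchy's theorem, the function
$$
h(x)=\frac1{2\sqrt\pi}\int_{\mathbb R}G(a+iy)e^{-(a+iy)x}\,dy
$$
does not depend on $a$ in this range. Fourier inversion gives
$$
G(z)=\frac1{\sqrt\pi}\int_{\mathbb R}e^{zx}h(x)\,dx,\qquad 0\le\operatorname{Re}z\le r. \tag{2.9}
$$
Put $Jf=h$. From (2.2) and (2.4),
$$
\|D^af\|^2=\frac12\int_{\mathbb R}|G(a+iy)|^2e^{\widehat n_a(y)}\,dy,
$$
which is (2.7) by Plancherel's theorem. Formula (2.8) follows from (2.2) and (2.9).

Give $\mathcal H_r$ the norm $(\|h\|^2+\|e^{rx}h\|^2)^{1/2}$. Since $\nu_0=\nu_r=0$, the map $J$ extends to an isometry of $L_2(\mathbb R_+)$ into $L_2(\mathbb R)$, and of $\operatorname{Dom}D^r$, with its graph norm, into $\mathcal H_r$. The identity (2.7) extends by continuity.

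The right side of (2.8) is bounded in the norm of $\mathcal H_r$. Left shifts preserve $\mathcal E$ and do not increase the graph norm. Hence $\|D^{a-1/2}f\|_\infty$ is bounded by a multiple of the graph norm on $\mathcal E$, and the last assertion of the theorem also extends to $\operatorname{Dom}D^r$.

It remains to show that $J\mathcal E$ is dense in $\mathcal H_r$. Let $h_0$ correspond to $F\equiv1$. Then $h_0(\cdot-s)$ corresponds to $F(z)=e^{sz}$ and so belongs to $J\mathcal E$. Its norm in $\mathcal H_r$ is at most $C(1+e^{rs})$.

Fix a real $b$. By (2.4), the function $\exp(bz+z^2/4+N(z)/2)$ has Gaussian decay in the strip $-\frac14\le\operatorname{Re}z\le r+\frac14$. As above, it can be written as $\int e^{sz}P(s)\,ds$, where
$$
|P(s)|\le C\min\big(e^{s/4},e^{-(r+1/4)s}\big).
$$
The integral $\int h_0(\cdot-s)P(s)\,ds$ therefore converges in $\mathcal H_r$ and lies in the closure of $J\mathcal E$. Its transform (2.9) is $e^{bz+z^2/4}$, so it equals $e^{-(x-b)^2}$.

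If $h\in\mathcal H_r$ is orthogonal to all these Gaussians, then the two-sided Laplace transform of $h(x)(1+e^{2rx})e^{-x^2}$ vanishes. Hence $h=0$. ∎

## 3. Inequalities with Mean Square Norms

For $0<a<r$ and $\theta=a/r$ put
$$
W_a(x)=(1-\theta)e^{-2ax}+\theta e^{2(r-a)x}.
$$
This function has its minimum, equal to $1$, at $x=0$. The substitution $s=e^{2rx}$ gives
$$
I_a:=\int_{\mathbb R}\frac{dx}{W_a(x)}=\frac{\pi}{2r\,\theta^\theta(1-\theta)^{1-\theta}\sin\pi\theta}. \tag{3.1}
$$
By Theorem 2.2, as $f$ ranges over $\operatorname{Dom}D^r$, the function $u=e^{ax}Jf$ ranges over all of $L_2(W_a\,dx)$, and
$$
\int W_a|u|^2\,dx=(1-\theta)\|f\|^2+\theta\|D^rf\|^2\ \ge\ \|f\|^{2(1-\theta)}\|D^rf\|^{2\theta}. \tag{3.2}
$$
Equality holds exactly when $\|f\|=\|D^rf\|$. This can be achieved by a dilation $f\mapsto\lambda^{1/2-a}f(\lambda\,\cdot)$, which preserves the right side of (3.2), the norm $\|D^af\|$ and, for $a\ge\frac12$, the value $D^{a-1/2}f(0)$. Thus, in computing best constants, we may replace the product in (3.2) by $\int W_a|u|^2$.

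**3.1. The uniform norm of the intermediate derivative.**

**Theorem 3.1.** *Let $0\le\alpha<r-\frac12$ be real, and $\theta=(\alpha+\frac12)/r$. Then*
$$
K_{\infty,2}(\alpha,r)^2=\frac{e^{N(\alpha+1/2)}}{2r\,\theta^\theta(1-\theta)^{1-\theta}\sin\pi\theta}, \tag{3.3}
$$
*where $N$ is given by (2.3). The constant is attained.*

*Proof.* Left shifts do not increase the right side of (1.1), so it suffices to estimate $D^\alpha f(0)$. Take $a=\alpha+\frac12$. By (2.8) and the Cauchy–Schwarz inequality,
$$
|D^\alpha f(0)|^2\le\frac{e^{N(a)}I_a}{\pi}\int W_a|u|^2\,dx,
$$
with equality for $u=1/W_a$. Now apply (3.1). ∎

For integer $\alpha$, Proposition 2.1(ii) turns (3.3) into
$$
K_{\infty,2}(\alpha,r)^2=\frac1{\theta^\theta(1-\theta)^{1-\theta}\sin\pi\theta}\prod_{j=1}^{\alpha}\cot^2\frac{\pi j}{2r}.
$$
When $r$ is also an integer, this is Kalyabin's formula [10].

**3.2. Three mean square norms.** Let $0<\alpha<r$, and write $\nu=\nu_\alpha$, $W=W_\alpha$. For $\kappa>1$ the measure $dx/(\kappa W-1)$ is finite. The Fredholm determinant of the bounded continuous kernel $\nu(x-x')$ with respect to this measure is
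$$
\Delta(\kappa)=1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int_{\mathbb R^m}\det\big[\nu(x_i-x_j)\big]_{i,j=1}^m\ \prod_{i=1}^m\frac{dx_i}{\kappa W(x_i)-1}.
$$

**Theorem 3.2.** *For all real $0<\alpha<r$, the number $K_{2,2}(\alpha,r)^2$ is the largest zero of $\Delta$ in $(1,\infty)$. An extremal function exists and is unique up to dilations and constant factors. Moreover, $K_{2,2}(\alpha,r)=K_{2,2}(r-\alpha,r)$.*

*Proof.* By (2.7) and (3.2),
$$
K_{2,2}^2=\sup_{u\ne0}\frac{\|u\|^2+\langle\nu*u,u\rangle}{\int W|u|^2\,dx}. \tag{3.4}
$$
We apply the Birman–Schwinger argument. For $\kappa>1$, we have $K_{2,2}^2\le\kappa$ if and only if
$$
\tau(\kappa):=\sup_{u\ne0}\frac{\langle\nu*u,u\rangle}{\int(\kappa W-1)|u|^2\,dx}\le1.
$$
The number $\tau(\kappa)$ is the largest eigenvalue of the symmetric Hilbert–Schmidt operator with kernel
$$
(\kappa W(x)-1)^{-1/2}\,\nu(x-x')\,(\kappa W(x')-1)^{-1/2}.
$$
The kernel is strictly positive, so this eigenvalue is simple by Jentzsch's theorem.

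If $\kappa'>\kappa$, then
$$
\frac{\kappa'}{\kappa}\le\frac{\kappa'W-1}{\kappa W-1}\le\frac{\kappa'-1}{\kappa-1}.
$$
Hence $\tau$ is continuous, strictly decreasing, and tends to $0$ at infinity. The test function $u=\mathbf 1_{[-1,1]}/(\kappa W-1)$ gives
$$
\tau(\kappa)\ge\min_{[-2,2]}\nu\cdot\int_{-1}^1\frac{dx}{\kappa W-1}.
$$
Since $W(x)-1=O(x^2)$ near $0$, this tends to infinity as $\kappa\downarrow1$.

Thus $\tau(\kappa)=1$ has exactly one root, and that root is $K_{2,2}^2$. By Fredholm's theorem, $\Delta(\kappa)=0$ exactly when $1$ is an eigenvalue of the above operator. This happens at $\kappa=K_{2,2}^2$ and at no larger $\kappa$.

The maximizers in (3.4) correspond to the eigenfunctions for this simple eigenvalue, so they are proportional to each other. By the discussion after (3.2), the extremal functions of (1.1) are the dilates of the corresponding $f$. Finally, the symmetry follows from $n_{r-\alpha}=n_\alpha$ and $W_{r-\alpha}(x)=W_\alpha(-x)$. ∎

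**3.3. Large orders.** The implicit constant of Theorem 3.2 has explicit asymptotics.

**Proposition 3.3.** *Fix $\theta\in(0,1)$ and let $\alpha=\theta r$. Then*
$$
K_{2,2}(\alpha,r)^2\sim\frac{e^{N(\alpha)}}{4r\,\theta^\theta(1-\theta)^{1-\theta}\sin\pi\theta},\qquad r\to\infty.
$$

*Proof.* Write $n,N,I$ for $n_\alpha,N(\alpha),I_\alpha$. In (3.4), take $u=1/W$ for a lower bound, and use $W\ge1$ and the Cauchy–Schwarz inequality for an upper bound. This gives
$$
I^{-1}\langle\nu*W^{-1},W^{-1}\rangle\le K_{2,2}^2\le1+I\sup\nu. \tag{3.5}
$$

As $r\to\infty$, the function $n(k)$ tends to $1/(2k\sinh(k/2))$ and is dominated by this limit. By (2.5),
$$
N-\widehat n(y)=\int n(k)(1-\cos ky)\,dk\longrightarrow\log\cosh\pi y.
$$
Also $n(k)\ge ck^{-2}$ for $1/r\le k\le2$, so $N\ge cr$. For $|y|\ge1$, integrating only over $[1/m,2/m]$ with $m=\min(|y|,r)$ gives
$$
N-\widehat n(y)\ge c\min(|y|,r).
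$$

Now consider $e^{-N}\widehat\nu=e^{\widehat n-N}-e^{-N}$. On $|y|\le r$ dominated convergence applies to the first term, and the second has integral $2re^{-N}\to0$. On $|y|>r$ we have $e^{-N}|\widehat\nu|\le e^{-cr}|\widehat n|$, and $\|\widehat n\|_1\le C(\|n\|+\|n'\|)$ grows at most polynomially in $r$. Thus $e^{-N}\widehat\nu\to1/\cosh\pi y$ in $L_1$, so
$$
e^{-N}\nu(x)\longrightarrow\frac1{2\pi\cosh(x/2)}\quad\text{uniformly on }\mathbb R.
$$
The probability density $1/(IW)$ is a fixed density compressed by the factor $r$, and $Ie^N\to\infty$. Hence both sides of (3.5) are asymptotic to $Ie^N/(2\pi)$, and (3.1) completes the proof. ∎

## 4. The Uniform Norm

**4.1. The dual problem.** In this section $r\ge3$ is an integer and $\alpha\in(0,r)$ is not an integer. Let $\mathcal W$ be the space of real bounded functions on $\mathbb R_+$ with Lipschitz $f^{(r-1)}$, and let
$$
\mathcal B=\{f\in\mathcal W:\ \|f\|_\infty\le1,\ \|f^{(r)}\|_\infty\le1\}.
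$$
The intermediate derivatives are uniformly bounded on $\mathcal B$. Put $w(t)=t^{-1-\alpha}$ and
$$
\Lambda f=\Gamma(-\alpha)D^\alpha f(0)=\int_0^\infty w(t)\Big(f(t)-\sum_{0\le j<\alpha}\frac{f^{(j)}(0)}{j!}t^j\Big)\,dt.
$$
If $f$ is constant for large $t$, integration by parts gives
$$
D^\alpha f(0)=\frac{(-1)^r}{\Gamma(r-\alpha)}\int_0^\infty t^{r-\alpha-1}f^{(r)}(t)\,dt. \tag{4.1}
$$

The set $\mathcal B$ is compact in $C^{r-1}_{\rm loc}$, and $\Lambda$ is continuous on it by dominated convergence. Hence $M=\max_{\mathcal B}\Lambda>0$ exists. We call the maximizers *extremal*. Using shifts, dilations and constant factors (and real parts, for complex functions), we get
$$
K_{\infty,\infty}(\alpha,r)=M/|\Gamma(-\alpha)|.
$$
The duality argument below is standard in this subject; compare [2].

**Lemma 4.1.** *There are a finite signed measure $\mu$ on $\mathbb R_+$ and $g\in L_1(\mathbb R_+)$ such that $\|\mu\|+\|g\|_1=M$ and*
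$$
\Lambda f=\int f\,d\mu+\int gf^{(r)}\,dt,\qquad f\in\mathcal W. \tag{4.2}
$$
*Every extremal $f$ satisfies*
$$
f=\pm1\ \text{ on }\operatorname{supp}\mu^\pm,\qquad gf^{(r)}=|g|\ \text{ a.e.} \tag{4.3}
$$

*Proof.* Consider the pairs $(f,f^{(r)})$, with $f\in C_c^\infty([0,\infty))$, in $C_0(\mathbb R_+)\times C_0(\mathbb R_+)$ with the maximum norm. On this subspace $\Lambda$ has a norm $M_0\le M$. The Hahn–Banach theorem gives measures $\mu,\gamma$ with $\|\mu\|+\|\gamma\|=M_0$ and $\Lambda f=\int f\,d\mu+\int f^{(r)}d\gamma$.

View these as distributions on $\mathbb R$. By (4.1), $\gamma$ differs from a multiple of $t_+^{r-\alpha-1}$ by an $r$-fold primitive of a finite measure. Hence $\gamma=g\,dt$ with $g\in L_1$.

Mollification, cutting off and dominated convergence extend the identity to $\mathcal W$. It then gives $M\le M_0$, so $M=M_0$. The relations (4.3) are the conditions for equality in $\Lambda f\le\|\mu\|+\|g\|_1$. ∎

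We fix $\mu$ and $g$ from now on. By (4.2),
$$
(-1)^rg^{(r)}=w\,dt-\mu\quad\text{on }(0,\infty), \tag{4.4}
$$
so we may take $g\in C^{r-2}(0,\infty)$.

**4.2. Stabilization in finite time.**

**Lemma 4.2.** *Every extremal function equals $1$ for all sufficiently large $t$.*

*Proof.* Let $f$ be extremal and $y=1-f\ge0$. We first show that $y(t)\to0$ as $t\to\infty$.

Put $\chi(t)=(1+e^{\varepsilon(t-R)})^{-1}$, where $R\ge1$ and $0<\varepsilon\le1$. Then $|\chi^{(j)}|\le C\varepsilon(1-\chi)$ for $1\le j\le r$. Hence
$$
|(\chi y)^{(r)}|\le\chi+C\varepsilon(1-\chi)\le1
$$
for a small fixed $\varepsilon$ independent of $R$. Thus $1-\chi y\in\mathcal B$, and extremality gives $\Lambda((1-\chi)y)\le0$.

On $[0,1]$, the function $(1-\chi)y$ and its first $r$ derivatives are $O(e^{-\varepsilon R})$. Therefore
$$
\frac12\int_R^\infty wy\,dt\le\int_1^\infty w(1-\chi)y\,dt\le\Lambda((1-\chi)y)+Ce^{-\varepsilon R}\le Ce^{-\varepsilon R}.
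$$
Since $y$ is Lipschitz and $w$ decays only like a power, $y(t)\to0$. By (4.3), there is $s_0>0$ such that $y=0$ on $\operatorname{supp}\mu\cap[s_0,\infty)$.

Next we use the hole-filling device of Widman [21]. Set
$$
E(t)=\int_t^\infty(wy+|g|)\,ds,\qquad \rho(t)=\Big(\frac{E(t)}{w(t)}\Big)^{1/(r+1)}.
$$
Then
$$
\rho(t)/t=\big(E(t)\,t^{\alpha-r}\big)^{1/(r+1)}. \tag{4.5}
$$
After increasing $s_0$, we have $\rho(t)\le t$ for $t\ge s_0$.

Take $t\ge s_0$ with $E(t)>0$, and write $\rho=\rho(t)$ and $S=[t,t+\rho]$. Then $\int_Sy\le E(t)/w(2t)=2^{1+\alpha}\rho^{r+1}$. Since $|y^{(r)}|\le1$, Taylor's formula and the equivalence of norms on polynomials of degree less than $r$ give
$$
|y^{(j)}|\le C\rho^{r-j}\quad\text{on }S,\qquad 0\le j<r.
$$

Choose a smooth nondecreasing $\eta$, equal to $0$ to the left of $S$ and to $1$ to its right, with $|\eta^{(j)}|\le C\rho^{-j}$. Apply (4.2) to $\eta y$. The integral against $\mu$ vanishes, and $gy^{(r)}=-|g|$. Hence
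$$
E(t+\rho)\le\int\eta\,(wy+|g|)\,ds=\int_Sg\,\big[(\eta y)^{(r)}-\eta y^{(r)}\big]ds\le C\big(E(t)-E(t+\rho)\big).
$$
So $E(t+\rho(t))\le\vartheta E(t)$, where $\vartheta=C/(C+1)<1$ does not depend on $t$. This is trivially true also when $E(t)=0$.

Put $s_{j+1}=s_j+\rho(s_j)$. Then $E(s_j)\le\vartheta^jE(s_0)$, and (4.5) gives $s_{j+1}/s_j\le1+\vartheta^{j/(r+1)}$. The sequence $s_j$ therefore has a finite limit, and $E$ vanishes there. ∎

**4.3. The extremal spline.** We can now describe the solution of the uniform problem.

**Theorem 4.3.** *Let $r\ge3$ be an integer and let $\alpha\in(0,r)$ be a non-integer.*

(i) *There is exactly one extremal function $\varphi$.*

(ii) *There is an infinite sequence $0=t_0<t_1<t_2<\cdots$ with a finite limit $T$ such that $\varphi=1$ on $[T,\infty)$, and $\varphi^{(r)}$ takes the values $1$ and $-1$ alternately on the intervals $(t_j,t_{j+1})$. Moreover,*
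$$
K_{\infty,\infty}(\alpha,r)=\frac1{\Gamma(r-\alpha+1)}\Big|\sum_{j\ge0}(-1)^j\big(t_{j+1}^{\,r-\alpha}-t_j^{\,r-\alpha}\big)\Big|. \tag{4.6}
$$

(iii) *There are countably many points $x_i\in[0,T]$ and absolutely summable weights $m_i$, with $m_i\varphi(x_i)=|m_i|$, such that*
$$
\sum_im_ix_i^j=\frac{T^{j-\alpha}}{j-\alpha},\qquad 0\le j<r, \tag{4.7}
$$
*and, almost everywhere on $(0,T)$,*
$$
\varphi^{(r)}(t)=\operatorname{sgn}\Big[\int_t^T(s-t)^{r-1}w(s)\,ds-\sum_im_i(x_i-t)_+^{r-1}\Big]. \tag{4.8}
$$
*Conversely, any function of $\mathcal B$ that equals $1$ on some $[T,\infty)$, $T>0$, and admits such points and weights coincides with $\varphi$.*

*Proof.* Let $f$ be extremal and $y=1-f$. Let $T$ be the least number such that $y=0$ on $[T,\infty)$. It is finite by Lemma 4.2, and positive because $\Lambda1=0<M$. By (4.3) and (4.4), we have $g=0$ and $\mu=w\,dt$ on $(T,\infty)$. Integrating (4.4) backwards, we find
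$$
(r-1)!\,g(t)=\int_{(t,T]}(s-t)^{r-1}\big(w(s)\,ds-d\mu(s)\big),\qquad 0<t<T. \tag{4.9}
$$

*Local structure and uniqueness.* The values $y,y',\dots,y^{(r-1)}$ cannot all vanish at a point $b\in[0,T)$. Otherwise we could replace $f$ by $1$ on $[b,\infty)$, stay in $\mathcal B$, and increase $\Lambda f$ by $\int_b^Twy>0$. By Rolle's theorem, the zeros of $y$ therefore have no accumulation point in $[0,T)$.

On an open interval where $y>0$ we have $\mu\le0$. By (4.4), $(-1)^rg^{(r-2)}$ is strictly convex there, so $g$ has at most $r$ zeros in that interval. Thus $g$ has finitely many zeros in each interval $(0,T-\delta)$, and $f^{(r)}=\operatorname{sgn}g$ almost everywhere on $\mathbb R_+$. Since $g$ does not depend on $f$, and $f=1$ near infinity, this proves (i).

*The quadrature conditions.* On each $[0,T-\delta]$, the function $f$ consists of finitely many polynomial pieces of degree exactly $r$. So the set $\{|f|=1\}\cap[0,T]$ is countable, and by (4.3) the restriction of $\mu$ to $[0,T]$ is $\sum m_i\delta_{x_i}$ with $m_if(x_i)=|m_i|$. Now (4.8) follows from (4.9). If $\psi\in\mathcal W$ equals $t^j$ on $[0,T]$, with $0\le j<r$, then
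$$
\Lambda\psi-\int_T^\infty w\psi\,dt=\frac{T^{j-\alpha}}{j-\alpha}.
$$
Hence (4.2) gives (4.7).

Conversely, let $f_*\in\mathcal B$ have the properties in (iii), with its own $T,x_i,m_i$. Put $\mu_*=\sum m_i\delta_{x_i}+w\mathbf 1_{(T,\infty)}dt$. Let $g_*$ be the bracket in (4.8) divided by $(r-1)!$, extended by zero beyond $T$. It is $O(1+t^{r-1-\alpha})$, hence integrable. By (4.7) and Taylor's formula with integral remainder, (4.2) holds with $\mu_*,g_*$. Therefore $\Lambda f_*=\|\mu_*\|+\|g_*\|_1\ge M$, and $f_*$ is extremal. This proves (iii).

*The number of knots.* Suppose that $f$ has only finitely many knots. Then $y=(T-t)^r/r!$ just to the left of $T$, and there $f^{(r)}=(-1)^{r+1}$. Let $b$ be the last zero of $y$ in $(0,T)$, or $b=0$ if there is none. On $(b,T)$ we have $\mu\le0$, and (4.9) reads
$$
\frac{(r-1)!\,g(t)}{(T-t)^{r-1}}=\int_{(t,T)}\Big(\frac{s-t}{T-t}\Big)^{r-1}\big(w(s)\,ds-d\mu(s)\big)-\mu(\{T\}).
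$$
The right side is strictly decreasing in $t$. Hence $g$ changes sign at most once on $(b,T)$, and only from plus to minus. With $\sigma=T-t$, it follows that on this interval
$$
r!\,y=\sigma^r\quad(r\text{ odd}),\qquad r!\,y=\sigma^r-2(\sigma-\sigma_1)_+^r\quad(r\text{ even}),
$$
for some $\sigma_1\in(0,\infty]$.

The first function has no critical point with $\sigma>0$. The second has at most one, and its value there is $\sigma^{r-1}\sigma_1>0$. An interior zero of $y\ge0$ is a critical point, so $b=0$.

Every atom of $\mu$ in $(0,T)$ is likewise a critical point of $y$. Thus there is no such atom if $r$ is odd. If $r$ is even, there is at most one, at a point $x_*$ with mass $m_*\le0$. We take $m_*=0$ if there is none. By (4.7),
$$
m_*x_*^j(T-x_*)=\sum_im_ix_i^j(T-x_i)=\frac{T^{j+1-\alpha}}{(j-\alpha)(j+1-\alpha)},\qquad 1\le j\le r-2.
$$
For odd $r\ge3$ the left side is zero, which is impossible for $j=1$. For even $r\ge4$ it is nonpositive. Then $j=1$ forces $1<\alpha<2$, while $j=2$ forces $2<\alpha<3$, which is again impossible.

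So there are infinitely many knots, and they can accumulate only at $T$. Formula (4.6) now follows from (4.1). ∎

Infinitely many contacts with a constraint in finite time are a known phenomenon in optimal control with third order state constraints, going back to examples of Robbins [17] and Milyutin. Theorem 4.3 shows that in the present problem they occur for every $r\ge3$ and every non-integer $\alpha$.

**4.4. Stechkin's problem.** For $h>0$ define an operator on bounded continuous functions on $\mathbb R_+$ by
$$
S_hf(t)=\frac{h^{-\alpha}}{\Gamma(-\alpha)}\Big[\sum_im_if(t+hx_i)+\int_T^\infty f(t+hs)\,s^{-1-\alpha}ds\Big].
$$

**Corollary 4.4.** *Let $K=K_{\infty,\infty}(\alpha,r)$ and $\theta=\alpha/r$. Then*
$$
\|S_h\|\le(1-\theta)Kh^{-\alpha},\qquad \|D^\alpha f-S_hf\|_\infty\le\theta Kh^{r-\alpha}\|f^{(r)}\|_\infty\quad(f\in\mathcal W).
$$
*No operator obeying the first bound satisfies the second with a smaller constant.*

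*Proof.* Applying (4.2) to $f(t+h\,\cdot)$ gives the two bounds with the constants $h^{-\alpha}\|\mu\|/|\Gamma(-\alpha)|$ and $h^{r-\alpha}\|g\|_1/|\Gamma(-\alpha)|$. It also gives $M\le h^{-\alpha}\|\mu\|+h^{r-\alpha}\|g\|_1$ for all $h$, with equality at $h=1$. Differentiating at $h=1$, we obtain $\|\mu\|=(1-\theta)M$ and $\|g\|_1=\theta M$.

If $\|S\|\le(1-\theta)Kh^{-\alpha}$ and $f=h^r\varphi(\cdot/h)$, then $\|f^{(r)}\|_\infty=1$ and
$$
\|D^\alpha f-Sf\|_\infty\ge Kh^{r-\alpha}-\|S\|h^r\ge\theta Kh^{r-\alpha}.\qquad∎
$$

## 5. Fractional Powers of Operators

**5.1. Moment inequalities.** The passage from shifts to general semigroups is the same as for integer orders [4, 5]. In a Hilbert space it uses the following form of the dilation theorem (see [20, Chapters I and III]). For every m-accretive $A$ there are Hilbert spaces $\mathcal K,\mathcal K'$ and an isometry $V$ into $L_2(\mathbb R_+;\mathcal K)\oplus\mathcal K'$ such that
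$$
Ve^{-tA}=e^{-t\widetilde A}V,\qquad \widetilde A=D\oplus iL, \tag{5.1}
$$
with $L$ self-adjoint. By (2.1), $V$ also intertwines the fractional powers.

**Corollary 5.1.** *Let $-A$ generate a contraction semigroup. The inequality*
$$
\|A^\alpha v\|\le K\|v\|^{1-\alpha/r}\|A^rv\|^{\alpha/r},\qquad v\in\operatorname{Dom}A^r,
$$
*holds in Hilbert spaces with the constant of Theorem 3.2, and in Banach spaces with the constant of Theorem 4.3, for the orders covered by those theorems. Both constants are optimal in their classes.*

*Proof.* In the Hilbert case, with $\theta=\alpha/r$, the inequality
$$
\|A^\alpha v\|^2\le K_{2,2}^2\big((1-\theta)\|v\|^2+\theta\|A^rv\|^2\big)
$$
holds for $D$. It holds for $iL$ by the spectral theorem, since $K_{2,2}>1$. It passes to orthogonal sums and, by (5.1), to every m-accretive $A$. Replace $A$ by $\lambda A$ and optimize over $\lambda>0$. The operator $D$ shows optimality.

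In the Banach case, apply (1.1) to $f(t)=\operatorname{Re}\ell(e^{-tA}v)$ with $\|\ell\|\le1$. By (2.1), $D^\alpha f(0)=\operatorname{Re}\ell(A^\alpha v)$. The shifts in $C_0(\mathbb R_+)$ show optimality, because $M_0=M$ in the proof of Lemma 4.1. ∎

**5.2. The Heinz–Kato inequality.** Let $A,B$ be operators in two Hilbert spaces, and let $Q$ be a bounded operator between these spaces such that
$$
\|Q\|\le1,\qquad Q\operatorname{Dom}A\subset\operatorname{Dom}B,\qquad \|BQv\|\le\|Av\|\quad(v\in\operatorname{Dom}A). \tag{5.2}
$$
If $A,B$ are nonnegative and self-adjoint, the Heinz inequality [9, 11] states that $\|B^\alpha Qv\|\le\|A^\alpha v\|$ for $0<\alpha<1$. Kato [12] extended it to m-accretive operators at the cost of a constant, also by using analyticity in the exponent. The case $r=1$ of Theorem 2.2 gives the exact constant.

**Theorem 5.2.** *Let $A,B$ be m-accretive, let (5.2) hold, and let $0<\alpha<1$. Then*
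$$
\|B^\alpha Qv\|\le(1+\sin\pi\alpha)\,\|A^\alpha v\|,\qquad v\in\operatorname{Dom}A^\alpha. \tag{5.3}
$$
*The constant is the best possible for every $\alpha$.*

*Proof.* Put $\omega=(1+\sin\pi\alpha)^{1/2}$ and $|A|=(A^*A)^{1/2}$. Take $r=1$ in Theorem 2.2. Then $J|D|J^{-1}$ is multiplication by $e^x$, and
$$
\|D^\alpha f\|^2=\langle\mathsf Mu,u\rangle,\qquad u=e^{\alpha x}Jf,\quad f\in\operatorname{Dom}D, \tag{5.4}
$$
where $\mathsf M$ is the Fourier multiplier with symbol $e^{\widehat n_\alpha}$. By Proposition 2.1(iii), this even continuous symbol lies between $\omega^{-2}$ and $\omega^2$, and equals $\omega^2$ at the origin.

It follows that $\|D^\alpha f\|\le\omega\|\,|D|^\alpha f\|$. The same then holds for any $\widetilde A$ of the form (5.1). The self-adjoint Heinz inequality, applied to $|A|$, $|\widetilde A|$ and $V$, now gives
$$
\|A^\alpha v\|\le\omega\|\,|A|^\alpha v\|,\qquad v\in\operatorname{Dom}A, \tag{5.5}
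$$
for every m-accretive $A$.

Suppose that $A$ has a bounded inverse. Apply (5.5) to $(A^{-1})^*$, whose modulus is $|A|^{-1}$. For $v\in\operatorname{Dom}A$ and $v'\in\operatorname{Dom}|A|^\alpha$ we get
$$
|\langle|A|^\alpha v,v'\rangle|=|\langle A^\alpha v,(A^{-\alpha})^*|A|^\alpha v'\rangle|\le\omega\|A^\alpha v\|\,\|v'\|.
$$
Thus $\|\,|A|^\alpha v\|\le\omega\|A^\alpha v\|$ for such $A$.

For general $A$, accretivity gives $\|Av\|\le\|(A+\varepsilon)v\|$, so (5.2) holds with $A+\varepsilon$ in place of $A$. Using the self-adjoint Heinz inequality once more, we find for $v\in\operatorname{Dom}A$ that
$$
\|B^\alpha Qv\|\le\omega\|\,|B|^\alpha Qv\|\le\omega\|\,|A+\varepsilon|^\alpha v\|\le\omega^2\|(A+\varepsilon)^\alpha v\|.
$$
Letting $\varepsilon\to0$ and taking closures proves (5.3).

To prove optimality, take $B=JDJ^{-1}$ in $L_2(\mathbb R)$. Its adjoint is injective, so $A=(B^*)^{-1}$ is m-accretive. For $\beta\in\{\alpha,1\}$, the space $\operatorname{Dom}B$ is a core both for $B^\beta$ and for multiplication by $e^{\beta x}$. Hence, by (5.4),
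$$
B^\beta=Y_\beta e^{\beta x},\qquad Y_1^*Y_1=1,\qquad Y_\alpha^*Y_\alpha=\mathsf M,
$$
with bounded operators $Y_\beta$. They are bounded below, and they have dense range because $(B^\beta)^*$ is injective. So they are invertible, and
$$
A^\beta=\big((B^\beta)^*\big)^{-1}=(Y_\beta^*)^{-1}e^{-\beta x}.
$$

Let $(Qv)(x)=v(-x)$. Then $\|BQv\|=\|e^{-x}v\|=\|Av\|$, so (5.2) holds. If $v=e^{\alpha x}u$ with $u\in C_c^\infty(\mathbb R)$, then, since $\mathsf M$ commutes with $Q$,
$$
\|B^\alpha Qv\|^2=\langle\mathsf Mu,u\rangle,\qquad \|A^\alpha v\|^2=\langle\mathsf M^{-1}u,u\rangle.
$$
Take $u(x)=R^{-1/2}u_0(x/R)$ with $\|u_0\|=1$, and let $R\to\infty$. Then $\widehat u$ concentrates at the origin, and these two quantities tend to $\omega^2$ and $\omega^{-2}$. Therefore $\|B^\alpha Qv\|/\|A^\alpha v\|\to\omega^2=1+\sin\pi\alpha$. ∎
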